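\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CM}{\mathcal M}
\newcommand{\CU}{\mathcal U}
\newcommand{\CV}{\mathcal V}
\newcommand{\CO}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\newcommand{\bU}{\overline{\mathcal U}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fm}{\mathfrak m}
\newcommand{\hh}{\mathbf h}
\newcommand{\sub}{\subseteq}
\newcommand{\eps}{\varepsilon}
\newcommand{\Vdef}{$\bigvee$-definable }
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
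\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\st}{st}

\title[Lie quotients]{Lie quotients of locally definable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03C64, 03C45, 22E15}
\keywords{O-minimality, locally definable groups, type-definable groups, approximate subgroups, compact domination}

\begin{document}

\begin{abstract}
We determine when $\CU^{00}$ exists, for a not necessarily abelian \Vdef group $\CU$ in an arbitrary o-minimal structure, and show that $\CU/\CU^{00}$ is then a real Lie group. If $\CU$ is generated by a definably compact set, then $\CU^{00}$ exists exactly when $\CU$ contains a definable generic set, and in that case the Lie group has dimension $\dim\CU$ and dominates $\CU$.
\end{abstract}
\maketitle

\section{Introduction}

Let $\CU$ be a connected, abelian, definably generated group in an o-minimal expansion of an ordered group. Eleftheriou and Peterzil \cite[Theorem 3.9]{EP} proved the equivalence of four conditions: $\CU$ contains a definable generic set; $\CU^{00}$ exists; $\CU/\CU^{00}\simeq\R^k\times\mathbb T^r$; and $\CU$ covers a definable group. They also showed that $k+r=\dim\CU$ if $\CU$ is generated by a definably compact set. Without commutativity, the first condition implies neither the second nor the fourth. Our purpose is to find the form which their theorem takes for all \Vdef groups, in all o-minimal structures.

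We first fix the terminology and then state the results.\medskip

\emph{Throughout, $\CM$ is a sufficiently saturated o-minimal structure. It need not expand a group.}

\subsection{Locally definable groups}
We follow \cite{EP}. A \emph{\Vdef group} is a directed union of boundedly many definable sets, on which the group operations are definable. It is \emph{locally definable} if the union is countable. A subgroup is \emph{compatible} if it meets every definable set in a definable set. Every \Vdef subgroup of bounded index is compatible (\cite[Fact 2.3]{EP}).

\begin{fact}[\cite{Ed,BE}]
Let $\CU$ be a locally definable group.
\begin{enumerate}
\item $\CU$ has a manifold topology which makes it a topological group. Locally definable homomorphisms are continuous, and compatible subgroups are closed.
\item The quotient by a compatible normal subgroup is locally definable, and the quotient map has a definable section over every definable set.
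\item The identity component $\CU^0$ is compatible, normal and of countable index. If $\CU$ is connected, then no proper compatible subgroup has dimension $\dim\CU$ or bounded index.
\end{enumerate}
\end{fact}

\subsection{Generic sets and $\CU^{00}$}
A definable $X\sub\CU$ is \emph{generic} if every definable subset of $\CU$ is covered by finitely many left translates of $X$. Then $X\cup X^{-1}$ is generic on both sides. Having a generic set passes to locally definable images. It also passes to compatible subgroups $\CV$, since $X^{-1}X\cap\CV$ is generic in $\CV$.

Type-definable subsets of $\CU$ are required to lie in a definable subset. A type-definable subgroup has bounded index if and only if all its definable supersets are generic. The smallest such subgroup, if there is one, is $\CU^{00}$.

\begin{fact}[{\cite[Section 7]{HPP}}]\label{logic}
If $\CU$ has a type-definable subgroup of bounded index, then $\CU^{00}$ exists and is normal. With the logic topology, $L(\CU)=\CU/\CU^{00}$ is a locally compact Hausdorff group. Under $\pi:\CU\to L(\CU)$, images of type-definable sets are compact and preimages of compact sets are type-definable. If $K\sub W\sub L(\CU)$, with $K$ compact and $W$ open, then some definable set lies between $\pi^{-1}(K)$ and $\pi^{-1}(W)$.
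\end{fact}

We call $\CU$ \emph{dominated} if $\CU^{00}$ exists and, for every definable $Y\sub\CU$, the compact set
$$\partial Y=\pi(Y)\cap\pi(\CU\setminus Y)$$
is Haar null.

A \emph{locally compact model} of $\CU$ is an abstract homomorphism from $\CU$ to a locally compact group, such that definable sets have relatively compact images and the preimage of some neighborhood of $1$ lies in a definable set. We make no definability assumption on the homomorphism.

\subsection{Compactness and torsion-free subgroups}
We call $\CU$ \emph{piecewise compact} if each of its definable subsets has definably compact closure. A definably generated group is piecewise compact if and only if it is generated by a definably compact set. The property passes to compatible subgroups and to locally definable images.

\begin{fact}\label{compact}
Let $G$ be a definably compact abelian group. Then $G/G^{00}$ is a Lie group of dimension $\dim G$, and $G$ has finitely satisfiable generics (fsg). If $G$ is nontrivial, it has nontrivial torsion.
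\end{fact}

For expansions of fields, see \cite{BOPP} and \cite[Section 8]{HPP}. The two ingredients of that proof, generic sets and torsion points, are treated in arbitrary o-minimal structures in \cite{ET} and \cite{EMPRT}.

\begin{fact}[{\cite[Section 2]{PS05}, \cite[Theorem 5.2, Corollary 8.3]{Ed}}]\label{tf}
A torsion-free definable group is definably connected and solvable, and its definable quotient groups are torsion-free. If it has dimension one, it is a definably ordered abelian group. A locally definable group which is not piecewise compact has a one-dimensional torsion-free definable subgroup.
\end{fact}

We write $T(\CU)$ for the subgroup generated by all torsion-free definable subgroups of $\CU$. By the last two facts, a locally definable $\CU$ is piecewise compact if and only if $T(\CU)$ is trivial. In particular, piecewise compactness is preserved by extensions.

If $\CU^{00}$ exists, then $T(\CU)\sub\CU^{00}$. Indeed, a torsion-free definable group has a definable subnormal series with ordered one-dimensional quotients. In such a quotient a generic set $D$ contains a ray, so $D^{-1}D$ is everything. Hence there is no proper type-definable subgroup of bounded index.

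\begin{remark}\label{reduce}
Suppose that a \Vdef group $\CU$ has a generic set $X$, and let $\CU_0=\langle X\rangle^0$. This is a connected, definably generated, compatible subgroup of bounded index, and every definable set meets finitely many of its cosets. Hence $T(\CU)=T(\CU_0)$, and $\CU$ is piecewise compact if and only if $\CU_0$ is. Also, $\CU^{00}$ exists if and only if $\CU_0^{00}$ does. In that case the two are equal and $L(\CU_0)$ is open in $L(\CU)$. This reduces our theorems to connected locally definable groups.
\end{remark}

\subsection{Results}
Our first theorem extends Pillay's conjecture and compact domination from definably compact groups to piecewise compact ones.\medskip

\noindent\textbf{Theorem \ref{main1}.} \emph{Let $\CU$ be a piecewise compact \Vdef group. The following are equivalent:\\
(i) $\CU$ contains a definable generic set.\\
(ii) $\CU^{00}$ exists.\\
(iii) $\CU^{00}$ exists and $\CU/\CU^{00}$ is a real Lie group of dimension $\dim\CU$.\\
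If these hold, then $\CU$ is dominated and $\CU^{00}$ is torsion-free.}\medskip

For general groups there is exactly one further obstruction.\medskip

\noindent\textbf{Theorem \ref{main2}.} \emph{Let $\CU$ be any \Vdef group. The following are equivalent:\\
(i) $\CU$ contains a definable generic set, and $T(\CU)$ lies in a definable subset of $\CU$.\\
(ii) $\CU^{00}$ exists.\\
(iii) $\CU^{00}$ exists and $\CU/\CU^{00}$ is a real Lie group of dimension at most $\dim\CU$.\\
(iv) $\CU$ has a locally compact model.\\
If these hold, then $\dim(\CU/\CU^{00})=\dim\CU$ if and only if $\CU$ is piecewise compact.}\medskip

For solvable groups and for linear groups, a generic set is enough (Corollary \ref{linear}). For connected groups, the obstruction always disappears modulo a discrete central subgroup.\medskip

\noindent\textbf{Theorem \ref{main3}.} \emph{A connected locally definable group $\CU$ contains a definable generic set if and only if it has a compatible central subgroup $\Gamma\simeq\Z^k$ such that $Z(\CU)/\Gamma$ is definable and $(\CU/\Gamma)^{00}$ exists. In particular, $\CU$ covers a definable group if and only if it contains a definable generic set and $\CU/Z(\CU)$ is definable.}\medskip

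For connected abelian groups, the three theorems give back \cite[Theorem 3.9]{EP}. Like that theorem, they describe the consequences of having a generic set. Whether one exists, as in \cite[Conjecture A]{EP}, is studied in \cite{BEM,BEP} and is not addressed here.

For definable groups, the dimension equality is due to \cite{HPP,EMPRT}, and for compact domination see \cite{HP,HPS,EP2}. In \cite[Section 7]{HPP}, Lie quotients are constructed for suitably chosen open subgroups of locally definable groups. Here the group is given in advance.

A symmetric definable set $X\ni 1$ is an approximate subgroup exactly when it is generic in $\langle X\rangle$. Hrushovski \cite{Hr} and Massicot and Wagner \cite{MW} constructed Lie models for approximate subgroups which carry an invariant measure. The conjecture of \cite{MW} that no measure is needed is false in general (\cite{HKP,Hr2}). Theorem \ref{main1} proves it for definably compact approximate subgroups in o-minimal structures, with a model of the same dimension. Theorem \ref{main2} identifies all the o-minimal exceptions.

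The main step is in Section \ref{sec-linear}, where a generic set in a linear group is used to build a chart in which $\CU^{00}$ is the set of infinitesimal points. Section \ref{sec-dom} provides the means to pass through group extensions.

\subsection{Notation}
We write $Z(\CU)$ for the center, $[x,y]=xyx^{-1}y^{-1}$, and $\hh$ for a left Haar measure. We say that $\CU$ is \emph{of Lie type} if it is dominated and $L(\CU)$ is a Lie group of dimension $\dim\CU$. Zero-dimensional groups are of Lie type, with trivial $\CU^{00}$. If $\CU$ is locally definable, then $L(\CU)$ is $\sigma$-compact, and we use the open mapping theorem for such groups without mention.

\section{Invariant measures and domination}\label{sec-dom}

\emph{In this section, $\CU$ is a locally definable group.}

\subsection{Approximable measures}

\begin{defn}
An \emph{approximable measure} on $\CU$ is a nonzero, finitely additive, left-invariant function $\mu$ from the definable subsets of $\CU$ to $[0,\infty)$, with the following property. For every definable family $\{Y_t\}$ of subsets of $\CU$ and every real $\eps>0$, there is a finitely supported positive measure $\nu$ on $\CU$ such that $|\mu(Y_t)-\nu(Y_t)|\le\eps$ for all $t$.
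\end{defn}

The next proposition is a locally definable form of the link between smooth measures and domination in \cite{HPS}. Its proof uses the partition behind the distal regularity lemma of \cite{CSt}, which comes from the following consequence of the distality of o-minimal structures.

\begin{fact}[{\cite{CS}, \cite[Chapter 9]{Si}}]\label{distal}
Let $E\sub X\times X'$ be definable. There is a definable family $\CC$ of subsets of $X$ such that, for every finite $F\sub X'$, the set $X$ is covered by finitely many members of $\CC$ on each of which every formula $E(x,b)$, $b\in F$, has constant truth value.
\end{fact}

\begin{prop}\label{measure}
$\CU$ is dominated if and only if it has an approximable measure $\mu$. In that case $\mu(gY\triangle Y)=0$ for every $g\in\CU^{00}$ and every definable $Y$, and $\CU^{00}$ is torsion-free.
\end{prop}

\begin{proof}
Assume that $\CU$ is dominated. Then $\mu(Y)=\hh(\pi(Y))$ is finitely additive, left-invariant and nonzero. Choose one definable set for each pair $K\sub W$ in Fact \ref{logic}. This is a bounded collection. The open set $\pi(Y_t)\setminus\partial Y_t$ has the same measure as the compact set $\pi(Y_t)$. So by regularity of $\hh$ there are chosen sets $D^-\sub Y_t\sub D^+$ with $\mu(D^+\setminus D^-)\le\eps$. By saturation, finitely many pairs serve all $t$. We obtain $\nu$ by concentrating the mass of each atom of the Boolean ring they generate at one point of that atom.

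Conversely, let $\mu$ be approximable, and let $Y$ be definable with $\mu(Y)>0$. The group $S_Y=\{g:\mu(gY\triangle Y)=0\}$ lies in $YY^{-1}$. If $\nu_n$ approximates $\mu$ within $1/n$ on the sets $gY\triangle Y$, $g\in YY^{-1}$, then
$$S_Y=\{g\in YY^{-1}:\nu_n(gY\triangle Y)\le 1/n\text{ for all }n\}.$$
So $S_Y$ is type-definable. As $\CU$ is a countable union of definable sets, some countable set $F$ meets every set $gY\triangle g'Y$ of positive measure. Then $gY\cap F$ determines the coset $gS_Y$, so $S_Y$ has bounded index. Therefore $\CU^{00}$ exists, and it lies in $S_Y$ for every definable $Y$.

Fix a definable $X$ with $\mu(X)>0$. If $g\ne1$ has finite order, let $Y$ be a definable set of representatives for the orbits of $\langle g\rangle$ on $\langle g\rangle X$. Then $\mu(Y)>0$ and $gY\cap Y=\emptyset$, so $g\notin\CU^{00}$.

It remains to prove domination. A compactly supported continuous function on $L(\CU)$ pulls back to a uniform limit of definable simple functions, all supported in one definable set. It can thus be integrated against $\mu$, and this defines a left Haar measure $\hh$. For definable $A,B$, put
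$$f_{A,B}(z)=\mu(A\cap zB^{-1}).$$
This function vanishes outside $AB$, is constant on cosets of $\CU^{00}$, and is a uniform limit of definable simple functions. So it is a continuous function on $L(\CU)$, and wherever it is positive the whole coset lies in $AB$. For finitely supported $\nu$ we have $\int\nu(A\cap zB^{-1})\,d\mu(z)=\nu(A)\mu(B)$, by left invariance. Approximating $\mu$ gives
\begin{equation}\label{fubini}
\int f_{A,B}\,d\hh=\mu(A)\mu(B).
\end{equation}

Let $Y$ be definable and $X'=X^{-1}Y$, so that $f_{X,X'}=\mu(X)$ on $\pi(Y)$. Apply Fact \ref{distal} to the relation $xy\in Y$ on $X\times X'$. For $P\in\CC$, let $P^*$ be the set of $b\in X'$ such that $Pb$ meets both $Y$ and its complement. Approximate $\mu$ within $\eps$ on the family $\{P^*\}$, and let $F$ be the part of the support which lies in $X'$. We get a finite cover of $X$ by sets $P_i$ with $P_i^*\cap F=\emptyset$, whence $\mu(P_i^*)\le\eps$.

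Partition $X$ into definable sets $A_i\sub P_i$. For each $i$, partition $X'$ into $P_i^*,B_i^+,B_i^-$, where $A_iB_i^+\sub Y$ and $A_iB_i^-\cap Y=\emptyset$. The functions $f_{A_i,B_i^\pm}$ vanish on $\partial Y$. By \eqref{fubini},
$$\mu(X)\,\hh(\partial Y)=\int_{\partial Y}f_{X,X'}\,d\hh\le\sum_i\mu(A_i)\mu(P_i^*)\le\eps\mu(X).$$
Hence $\hh(\partial Y)=0$.
\end{proof}

\subsection{Extensions}

\begin{prop}\label{extension}
Let $Z$ be a compatible normal subgroup of $\CU$ and $\CV=\CU/Z$. If $Z$ and $\CV$ are of Lie type, then so is $\CU$.
\end{prop}

\begin{proof}
Let $\mu_Z$ and $\mu_\CV$ be approximable measures. We claim that
$$\mu(Y)=\int_\CV\mu_Z(u^{-1}Y\cap Z)\,d\mu_\CV(uZ)$$
is an approximable measure on $\CU$. The integrand is well defined because $\mu_Z$ is left-invariant. Given a definable family $\{Y_t\}$, let $W\sub\CV$ be the image of its union and $s:W\to\CU$ a definable section. Let $\nu$ approximate $\mu_Z$ within $\eps$ on the sets $s(w)^{-1}Y_t\cap Z$. The integrand for $Y_t$ is then within $\eps$ of a definable simple function on $W$. So the integral exists, and $\mu(Y_t)$ is within $\eps\mu_\CV(W)$ of
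$$\sum_z\nu(\{z\})\,\mu_\CV(\{w\in W:s(w)z\in Y_t\}).$$
Approximating $\mu_\CV$ on the sets in this sum proves approximability. Left invariance is clear. For every definable $W\sub\CV$ with a definable section $s$, and every definable $D\sub Z$, we have $\mu(s(W)D)=\mu_\CV(W)\mu_Z(D)$. Thus $\mu\ne0$, and $\CU$ is dominated.

Clearly $Z^{00}\sub Z\cap\CU^{00}$. For the reverse inclusion, let $z\in Z\setminus Z^{00}$, and take $W$ with $\mu_\CV(W)>0$. As $Z^{00}$ is normal in $\CU$, the definable set $\{s(w)^{-1}zs(w):w\in W\}$ misses $Z^{00}$. By saturation it misses $DD^{-1}$ for some definable $D$ with $Z^{00}\sub D\sub Z$. Then $Y=s(W)D$ has positive measure and $zY\cap Y=\emptyset$. Hence $z\notin\CU^{00}$.

By minimality, $\CU^{00}$ maps onto $\CV^{00}$. We obtain an exact sequence of locally compact groups
$$1\to L(Z)\to L(\CU)\to L(\CV)\to1.$$
An extension of a Lie group by a Lie group is a Lie group (\cite{Iw}), and the dimensions add.
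\end{proof}

\subsection{Abelian groups}
The next lemma is the argument of \cite[Lemma 3.7]{EP}. We use \cite{MW} to dispense with the ordered group.

\begin{lemma}\label{lattice}
Let $Z$ be a definably generated abelian group with a generic set. Then $Z/\Gamma$ is definable for some compatible subgroup $\Gamma\simeq\Z^k$.
\end{lemma}

\begin{proof}
Let $X\ni1$ be a symmetric generic set which generates $Z$. Every nonempty subset of an abelian group has measure $1$ for some invariant, finitely additive, $[0,\infty]$-valued measure (\cite[Chapter 12]{Wa}). An approximate subgroup with such a measure generates a group with a type-definable subgroup of bounded index (\cite{MW}). So $Z^{00}$ exists.

The group $L(Z)$ is compactly generated, hence of the form $\R^a\times\Z^b\times K$ with $K$ compact (\cite[9.8]{HR}). Let $\Gamma$ be generated by lifts of a basis of $\Z^a\times\Z^b$. By Fact \ref{logic}, $\Gamma$ meets every definable set in a finite set, and $Z=D\Gamma$ for some definable $D$.
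\end{proof}

\begin{cor}\label{abelian}
If $\CU$ is abelian, piecewise compact and has a generic set, then it is of Lie type.
\end{cor}

\begin{proof}
By Remark \ref{reduce} and Lemma \ref{lattice}, we may assume that $\CU$ is an extension of a definably compact abelian group $G$ by a zero-dimensional group. In a NIP theory, a group with fsg has an invariant generically stable measure, and such a measure is approximable (\cite{HPS}; see also \cite[Chapters 7 and 8]{Si}). So $G$ is of Lie type, by Fact \ref{compact} and Proposition \ref{measure}. Now apply Proposition \ref{extension}.
\end{proof}

\section{Linear groups and generic sets}\label{sec-linear}

\emph{In this section, $R$ is a real closed field definable on an interval of $M$, with the induced o-minimal structure. The group $\CU$ is linear, that is, a locally definable subgroup of $\GL_n(R)$, and has dimension $d>0$.}\smallskip

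Let $\CO$ be the ring of finite elements of $R$, let $\fm$ be the ideal of infinitesimals, and let $\st:\CO\to\R$ be the standard part map. By saturation, a definable function with values in $\CO$ is bounded by an integer.

We use the correspondence between subgroups and Lie algebras from \cite[Section 2]{PPS}. Its proofs are local, and apply to compatible subgroups of locally definable groups over $R$. Let $\fg\sub M_n(R)$ be the Lie algebra of $\CU$. By translating to a generic point, one sees that every definable open subset of $\CU$ is a $C^1$ submanifold of $\GL_n(R)$, with tangent space $x\fg$ at $x$. So, for a definable $C^1$ map $\psi$ into $\CU$, the logarithmic derivative $\delta\psi=\psi^{-1}d\psi$ takes values in $\fg$. We have
\begin{equation}\label{product}
\delta(\psi\chi)=\Ad(\chi)^{-1}\delta\psi+\delta\chi.
\end{equation}

\subsection{Boxes}
A \emph{box} is a product of closed intervals in $\CO$ whose lengths are not infinitesimal.

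\begin{fact}[\cite{BO}]\label{jordan}
If $Y$ is a definable subset of a box $Q$, then the closed set $\st(Y)\cap\st(Q\setminus Y)$ is Lebesgue null.
\end{fact}

\begin{lemma}\label{box}
Let $Q$ be a box and $f:Q\to R$ a definable function.
\begin{enumerate}
\item If finitely many definable sets cover $Q$, then one of them contains a sub-box.
\item On some sub-box, the values of $f$ are all finite or all infinite.
\item If $f$ has finite values, then on some sub-box it is $C^1$ with finite partial derivatives.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) is immediate from Fact \ref{jordan}. By (1) and saturation, there is a rational $\rho>0$ such that, for every $r\in R$, one of the sets $\{|f|\le r\}$ and $\{|f|>r\}$ contains a cube of side $\rho$. If the second does for every $r\in\N$, then it does for some infinite $r$. This gives (2). For (3), the function is $C^1$ on a sub-box by (1). By the mean value theorem, no partial derivative is infinite throughout a box. Apply (2) to each of them in turn.
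\end{proof}

\subsection{The adjoint group}

\begin{lemma}\label{adjoint}
If $\CU$ is piecewise compact and has a generic set $X$, then $\Ad(\CU)\sub\GL_d(\CO)$ in a suitable basis of $\fg$.
\end{lemma}

\begin{proof}
Choose definable $C^1$ curves $\sigma_1,\dots,\sigma_d:[0,1]\to\CU$ such that the vectors $e_i=\delta\sigma_i(0)$ form a basis of $\fg$. After shortening and reparametrizing the curves, we may assume that $\delta\sigma_i(s)-e_i$ always has $\ell^1$-norm at most $1/2$ in this basis. Call a curve on $[0,1]$ \emph{admissible} if it lies in $\CU$ and has the form
$$s\mapsto a\,\sigma_i(p+qs)\,b,\qquad a,b\in\GL_n(R),\quad 0\le p<p+q\le1.$$
The admissible curves which lie in $X$ form a definable family $\CC$. For $\xi\in\fg^*$, put
$$w(\xi)=\sup_{\gamma\in\CC}\ \min_s|\xi(\delta\gamma(s))|.$$
By piecewise compactness, there is $t\in R$ with $\|x^{\pm1}\|\le t$ on $X$. By Lemma \ref{box}(3), every $\gamma\in\CC$ has a point where $\|\delta\gamma\|\in\CO t^2$. So the supremum is bounded in $R$. Clearly $w(r\xi)=|r|w(\xi)$.

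An admissible curve is covered by finitely many left translates of $X$. So its restriction to some interval of non-infinitesimal length can be translated and reparametrized to a member of $\CC$. Therefore:
\begin{itemize}
\item[($*$)] If $\gamma$ is admissible and $|\xi(\delta\gamma)|\ge c\ge 0$ on an interval of non-infinitesimal length, then $c\in\CO w(\xi)$.
\end{itemize}

Let $P=\{\xi:w(\xi)\in\CO\}$. If $|(\xi+\eta)(\delta\gamma)|\ge c$ on $[0,1]$, then one of $|\xi(\delta\gamma)|$ and $|\eta(\delta\gamma)|$ is at least $c/2$ on an interval of non-infinitesimal length. By ($*$), $P$ is an $\CO$-module. For $g\in\CU$ and $\gamma\in\CC$, the curve $g\gamma g^{-1}$ is admissible, with logarithmic derivative $\Ad(g)\delta\gamma$. By ($*$), $P$ is invariant under $\xi\mapsto\xi\circ\Ad(g)$. Finally, apply ($*$) to the curve $\sigma_i$ for which $|\xi(e_i)|$ is largest. This shows that the elements of $P$ have finite coordinates $\xi(e_i)$.

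Thus the definable set $\{w\le1\}$ is bounded. It spans $\fg^*$ and generates $P$. Choose $d$ of its elements whose determinant is at least half the supremum of all such determinants. By Cramer's rule they form an $\CO$-basis of $P$. The dual basis is as required.
\end{proof}

\subsection{Subgroups of $\GL_n(\CO)$}
\emph{In this subsection, $\CU\sub\GL_n(\CO)$ and $\CU$ has a generic set.}\smallskip

Identify $\fg$ with $R^d$ by a basis which is orthonormal for the standard inner product of $M_n(R)$. For $g\in\CU$, the determinant of $\Ad(g)$ is a unit of $\CO$. If $\psi$ is a definable $C^1$ map from a $d$-dimensional box to $\CU$, put $J\psi=|\det\delta\psi|$.

\begin{fact}[\cite{Paw}]\label{lip}
There is $K_d\in\N$, depending only on $d$, with the following property. Up to a set of smaller dimension, every bounded open definable subset of $R^d$ is a finite disjoint union of open sets, each of which is, after a permutation of the coordinates, a cell
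$$\{x:f_j(x_1,\dots,x_{j-1})<x_j<g_j(x_1,\dots,x_{j-1}),\ j=1,\dots,d\},$$
where the $f_j,g_j$ are $C^1$ with partial derivatives bounded by $K_d$.
\end{fact}

We first show that, up to finite factors, there is a largest volume for a box in $\CU$.

\begin{lemma}\label{volume}
There are $c>0$ in $R$ and a definable $C^1$ map $\phi:[0,1]^d\to\CU$ with $J\phi\ge c$, such that the following hold for every definable $C^1$ map $\psi$ from a $d$-dimensional box to $\CU$.
\begin{enumerate}
\item $J\psi/c$ is finite on some sub-box.
\item If $J\psi/c$ is nowhere infinitesimal and $Y$ is the image of $\psi$, then $YY^{-1}$ is generic.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X_0$ be generic, and let $\eta>0$ be a rational number, small in terms of $d$. Every definable subset of $\CU$ is a finite union of definable sets, each inside a left translate of $X_0$, on each of which $\|x^{-1}y-1\|<\eta$. Hence $X=\{x\in X_0^{-1}X_0:\|x-1\|<\eta\}$ is generic.

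Let $\ell(x)$ be the orthogonal projection of $x-1$ to $\fg$. For $x\in X$, the map $v\mapsto d\ell_x(xv)$ is within $\eta$ of the identity of $\fg$. So $\ell$ is a local diffeomorphism at the points of $X$, and is finite-to-one on $X$. By Fact \ref{lip}, up to a set of smaller dimension, $X$ is a finite union of open definable sets $X_i$, each mapped diffeomorphically by $\ell$ onto a cell as in that fact.

For the cell $\ell(X_i)$, put $r_j=\sup(g_j-f_j)$ and $c_i=r_1\cdots r_d$. Compose $\ell$ with the triangular map $x\mapsto((x_j-f_j)/r_j)_j$, whose Jacobian is $1/c_i$. This gives a definable $C^1$ injection $F_i:X_i\to[0,1]^d$. Let $c=2^{-d-1}\max_ic_i$. For $\psi$ with values in $X_i$ we have
\begin{equation}\label{jac}
J\psi\le2^{d+2}c\,|\det d(F_i\circ\psi)|.
\end{equation}

To construct $\phi$, take a cell with $c_i$ maximal. For each $j$, define a curve $\beta_j$ on $[0,1]$ in this cell as follows. Fix $x_1,\dots,x_{j-1}$ so that $g_j-f_j>r_j/2$, let $x_j$ run affinely through an interval of length $r_j/2$, and set $x_l=(f_l+g_l)/2$ successively for $l>j$. For all $t_1,\dots,t_d$, the vectors $(2/r_j)\beta_j'(t_j)$ form a unitriangular matrix with entries bounded in terms of $d$. Lift $\beta_j$ to a curve $\gamma_j$ in $X_i$, and put
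$$\phi(t)=\gamma_1(t_1)\cdots\gamma_d(t_d).$$
By \eqref{product}, the $j$-th column of $\delta\phi$ is obtained from $\beta_j'(t_j)$ by a linear map within $O_d(\eta)$ of the identity. For small $\eta$, this gives $J\phi\ge\frac12\prod_j(r_j/2)=c$.

(1) By Lemma \ref{box}(1), $\psi$ maps some sub-box either into a set of dimension less than $d$, where $J\psi=0$, or into a translate $gX_i$. In the second case, $\Theta=F_i\circ(g^{-1}\psi)$ has finite partial derivatives on a smaller box, by Lemma \ref{box}(3). Now use \eqref{jac}.

(2) Here only the second case can occur, and \eqref{jac} gives $d\Theta\in\GL_d(\CO)$ on the smaller box. By Lemma \ref{box}(1), we may shrink it so that $\|A^{-1}d\Theta-1\|\le1/2$ for a constant $A\in\GL_d(\CO)$. By the usual estimate in the inverse function theorem, the image of $\Theta$ then contains a box.

Let $D\sub\CU$ be definable. Up to a set of smaller dimension, cover $DY$ by finitely many sets $gX_i$. Applying the above to $u\psi$, for $u\in D$, we see that one of the sets $F_i(X_i\cap g^{-1}uY)$ contains a box. By saturation, it contains a cube whose side is a positive rational independent of $u$. The maps $F_i$ are injective with values in $[0,1]^d$. So there is a finite bound on the number of pairwise disjoint sets $uY$, $u\in D$. If $u_1Y,\dots,u_mY$ is a maximal such family, then $D\sub\bigcup_ju_jYY^{-1}$.
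\end{proof}

The next step uses a frame of maximal determinant, an idea which goes back to the ball-box theorem of \cite{NSW}.

\begin{lemma}\label{module}
After restricting $\phi$ to a sub-box, the $\CO$-module $\Lambda=\delta\phi(t)(\CO^d)$ is independent of $t$ and invariant under $\Ad(\CU)$.
\end{lemma}

\begin{proof}
Write $\Lambda(t)=\delta\phi(t)(\CO^d)$. Let $g\in\CU$, let $Q_1,Q_2\sub[0,1]^d$ be boxes, and consider $\Psi(t,s)=\phi(t)g\phi(s)$ on $Q_1\times Q_2$. By \eqref{product},
$$\delta\Psi=\big(\Ad(g\phi(s))^{-1}\delta\phi(t)\ \big|\ \delta\phi(s)\big).$$
Up to sign, each $d\times d$ minor of this matrix is $J\psi$, where $\psi$ is obtained from $\Psi$ by fixing $d$ variables. By Lemma \ref{volume}(1), its quotient by $c$ cannot be infinite throughout a box. By Lemma \ref{box}(2), all minors therefore lie in $\CO c$ on some sub-box $Q_1'\times Q_2'$. There the minor of the first $d$ columns is a unit times $c$, since $J\phi\ge c$. Cramer's rule gives
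\begin{equation}\label{inclusion}
\Ad(g\phi(s))\Lambda(s)\sub\Lambda(t)\qquad(t\in Q_1',\ s\in Q_2').
\end{equation}
Both modules have bases whose determinants are units times $c$, so they are equal.

Take $g=1$. We obtain boxes $Q_1',Q_2'$ and a single module $\Lambda$, equal to $\Lambda(t)$ for all $t\in Q_1'$ and to $\Ad(\phi(s))\Lambda(s)$ for all $s\in Q_2'$. Now take any $g$, and repeat the argument starting from these two boxes. The equality in \eqref{inclusion} reads $\Ad(g)\Lambda=\Lambda$.
\end{proof}

\begin{prop}\label{integral}
A locally definable subgroup $\CU$ of $\GL_n(\CO)$ with a generic set is of Lie type.
\end{prop}

\begin{proof}
The map $\phi$ is finite-to-one, so it is injective on a sub-box by Lemma \ref{box}(1). After an affine reparametrization and a left translation, we may assume that $\phi$ is injective on $Q=[-1,1]^d$, that $\phi(0)=1$, and that Lemma \ref{module} holds on $Q$. The function $J\phi/c$ is still nowhere infinitesimal. Give $\fg$ the Euclidean norm in which some $\CO$-basis of $\Lambda$ is orthonormal. There is $k\in\N$ with $\|\delta\phi(t)^{\pm1}\|\le k$ on $Q$.

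For $r>0$ in $R$, let $P_r$ be the set of endpoints of definable $C^1$ paths $\gamma:[0,1]\to\CU$ with $\gamma(0)=1$ and $|\delta\gamma|\le r$. Write $B(a,r)$ for closed balls in $R^d$. If $|a|\le1/2$ and $kr<1/2$, then
\begin{equation}\label{balls}
\phi(B(a,r/k))\sub\phi(a)P_r\sub\phi(B(a,kr)).
\end{equation}
For the first inclusion, use the images of segments. For the second, note that $\phi$ is a diffeomorphism from the interior of $Q$ onto an open subset of $\CU$. As long as $\phi(a)\gamma$ stays in this open set, its lift has speed at most $kr$. Hence the path stays in the closed subset $\phi(B(a,kr))$, and so it never leaves.

Let $H$ be the union of the $P_r$ with $r$ infinitesimal. By \eqref{product} and the invariance of $\Lambda$, it is a normal subgroup of $\CU$. By \eqref{balls},
\begin{equation}\label{cosets}
\phi(a)H=\phi(a+\fm^d)\qquad(|a|\le1/2).
\end{equation}
In particular, $H=\phi(\fm^d)$ is type-definable. Put $Y_r=\phi(B(0,r))$. By saturation, every definable superset of $H$ contains $Y_rY_r^{-1}$ for some rational $r>0$, and is thus generic by Lemma \ref{volume}(2). So $H$ has bounded index. On the other hand, every generic set $D$ contains a coset of $H$, by Lemma \ref{box}(1) and \eqref{cosets}. Hence $H\sub D^{-1}D$, and it follows that $H=\CU^{00}$.

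By \eqref{cosets}, $\phi$ induces an injection $\bar\phi$ of the closed real ball of radius $1/2$ into $L(\CU)$. It is continuous, because standard parts of type-definable sets are closed. The image of the open ball is open, because its preimage in $\CU$ is the union of the sets $Y_r$ with $r<1/2$ rational. So $L(\CU)$ is locally Euclidean of dimension $d$, and hence a Lie group (\cite{MZ}).

Finally, for small rational $r$, \eqref{balls} gives
$$\phi(a)Y_r\sub\phi(B(a,k^2r))\quad\text{and}\quad\phi(B(a,r))\sub\phi(a)Y_{k^2r}.$$
By the first inclusion, a fixed compact set contains at least a constant times $r^{-d}$ disjoint left translates of $\pi(Y_r)$. Thus $\hh(\pi(Y_r))=O(r^d)$. By the second, $\bar\phi$ then sends Lebesgue null sets to Haar null sets. For definable $Y\sub\CU$, Fact \ref{jordan} applied to $\phi^{-1}(Y)$, together with \eqref{cosets}, shows that $\partial Y$ is null near $1$. By translation it is null near every point. So $\CU$ is dominated.
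\end{proof}

\section{Piecewise compact groups}

To reach linear groups, we adapt the argument given in \cite[Section 3]{PPS} for centerless definable groups.

\begin{prop}\label{linearize}
Let $\CU$ be a connected locally definable group. Then $Z(\CU)$ is compatible, and $\CU/Z(\CU)$ is locally definably isomorphic to a finite direct product of connected linear groups, over possibly different fields.
\end{prop}

\begin{proof}
Near a generic point $a$, a coordinate projection identifies $\CU$ with a neighborhood of some $(a_1,\dots,a_d)$ in $M^d$. If $b$ is generic over $a$, then $a_i$ is definable over the pair $b,ab$, but over neither element alone. Hence $a_i$ is a nontrivial point of $\CM$. By the Trichotomy Theorem \cite{PS98}, it lies in an open interval whose induced structure is either an o-minimal expansion of a real closed field, or that of an interval in an ordered vector space.

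Any two points of such an interval have definably homeomorphic neighborhoods, by translation. So, after identifying some of the intervals, a neighborhood of $1$ in $\CU$ takes the form $W_1\times\dots\times W_m$, with $W_j$ open in $I_j^{n_j}$, where for $i\ne j$ no subinterval of $I_i$ is in definable bijection with a subinterval of $I_j$. By the monotonicity theorem, a continuous definable function from a product of subintervals of the $I_i$ to $I_j$ depends only on its coordinates in $I_j$. By induction on cells, every definable subset of $\prod_jI_j^{l_j}$ is a finite union of products of definable subsets of the factors $I_j^{l_j}$.

It follows that, near $1$, multiplication is a product of local group laws on the $W_j$, and conjugation by $g\in\CU$ is a product of germs $\alpha_j(g)$ of local automorphisms. Suppose that $I_j$ is an interval in a vector space. Continuous definable germs which fix a given point are then piecewise linear, and there are only boundedly many of them. So the compatible subgroup $\ker\alpha_j$ has bounded index, and $\alpha_j$ is trivial. Suppose instead that $I_j$ is a field $R_j$. After recentering the chart at a generic point, the local group law and the germs $\alpha_j(g)$ are $C^1$, and $\alpha_j(g)$ is determined by its differential at $1$ (\cite[Section 2]{PPS}).

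These differentials give a locally definable homomorphism $\CU\to\prod_j\GL_{n_j}(R_j)$, the product being over the fields. An element of its kernel has an open compatible centralizer, so the kernel is $Z(\CU)$. Let $\CV$ be the image and $\CV_j=\CV\cap\GL_{n_j}(R_j)$. Every definable subset of $\CV$ is a finite union of product sets, and a product set inside $\CV$ lies in one coset of $\prod_j\CV_j$. So this subgroup has countable index. By connectedness it equals $\CV$.
\end{proof}

\begin{theorem}\label{main1}
Let $\CU$ be a piecewise compact \Vdef group. The following are equivalent:

\noindent(i) $\CU$ contains a definable generic set.

\noindent(ii) $\CU^{00}$ exists.

\noindent(iii) $\CU^{00}$ exists and $\CU/\CU^{00}$ is a real Lie group of dimension $\dim\CU$.

If these hold, then $\CU$ is dominated and $\CU^{00}$ is torsion-free.
\end{theorem}

\begin{proof}
Clearly (iii) $\Rightarrow$ (ii) $\Rightarrow$ (i). Assume (i). By Remark \ref{reduce}, we may take $\CU$ connected and locally definable. By Proposition \ref{measure}, it is enough to show that it is of Lie type.

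Write $\CU/Z(\CU)=\prod_j\CV_j$ as in Proposition \ref{linearize}. The groups $Z(\CU)$, $\CV_j$ and $Z(\CV_j)$ are piecewise compact and have generic sets. The centers are of Lie type by Corollary \ref{abelian}. Each $\CV_j/Z(\CV_j)\simeq\Ad(\CV_j)$ is of Lie type by Lemma \ref{adjoint} and Proposition \ref{integral}. Now apply Proposition \ref{extension} repeatedly.
\end{proof}

\section{Torsion-free subgroups, $\CU^{00}$ and central quotients}

\subsection{The position of $T(\CU)$}

\begin{lemma}\label{commute}
Let $C$ be a piecewise compact, compatible normal subgroup of a locally definable group $\CU$, and let $H\le\CU$ be definable and torsion-free. Then $H$ centralizes $C$. Moreover, if $u\in\CU$ and $[u,h]\in C$ for all $h\in H$, then $u$ centralizes $H$.
\end{lemma}

\begin{proof}
The kernel of the action of $H$ on $C$ is definable, by the descending chain condition. If it is not $H$, then the quotient contains an ordered one-dimensional group $E$, acting faithfully on $C$. By piecewise compactness, $\alpha(x)=\lim_{h\to+\infty}x^h$ exists for every $x\in C$, where $h$ runs over $E$. The map $\alpha$ is a locally definable homomorphism with $\alpha(x^h)=\alpha(x)$. We show that its kernel $K$ is trivial. Then $x^h=x$ for all $x$ and $h$, a contradiction.

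Let $W$ be a definable open neighborhood of $1$ in $K$. For each $y\in W$, we have $y^h\in W$ for all $h$ beyond a threshold which depends definably on $y$. By generic continuity, one threshold serves all $y$ in some nonempty open set $V\sub W$. Now let $x\in K$. The limit of $x^{h^{-1}}$, as $h\to+\infty$, is a point of $K$ fixed by $E$. It is therefore fixed by $\alpha$, so it is $1$. For large $h$ we thus have $x^{h^{-1}}\in V^{-1}V$, and hence $x\in W^{-1}W$. As $W$ was arbitrary, $x=1$.

For the last statement, $h\mapsto[u,h]$ is a homomorphism $H\to C$, because $H$ centralizes $C$. Its image is definable and torsion-free, hence trivial.
\end{proof}

The next lemma is an analogue of a theorem of Tits on open subgroups of simple groups over local fields (see \cite{Pr}).

\begin{lemma}\label{simple}
Let $\fs$ be a simple Lie algebra over a definable real closed field $R$, and $G=\Aut(\fs)^0$. Suppose that an open subgroup $V\le G$ contains a nontrivial torsion-free definable subgroup $H$. Then $V=G$, and $G$ is simple as an abstract group.
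\end{lemma}

\begin{proof}
The group $G$ is definably simple (\cite{PPS}) and not definably compact. Such a group is abstractly simple (\cite[Section 6]{PPS2}).

We first find a nonzero nilpotent $x\in\fs$ with $\exp(R\ad x)\sub V$. We may assume that $H$ is one-dimensional, hence abelian. Its eigenvalues on $\fs\otimes R(i)$ are definable characters $\chi$. If $|\chi|=1$ for all of them, then they are trivial, as their images are torsion-free. Then $H$ is unipotent and has the required form. Otherwise some $|\chi|$ maps $H$ onto $R_{>0}$. Let $x\ne0$ be the real or imaginary part of a corresponding eigenvector. Then $hx\to0$ as $|\chi(h)|\to0$, so $\ad x$ is nilpotent. Each $\exp(r\ad x)$ has $H$-conjugates arbitrarily close to $1$, and therefore lies in $V$.

The Jacobson--Morozov theorem gives an algebraic homomorphism $\theta:\SL_2(R)\to G$ which maps the upper unipotent group onto $\exp(R\ad x)$. The open subgroup $\theta^{-1}(V)$ contains the upper unipotent group and another conjugate of it. So it is all of $\SL_2(R)$, and $V$ contains $\lambda(r)=\theta(\mathrm{diag}(r,r^{-1}))$ for all $r\ne0$.

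Let $U^+$ and $U^-$ be the subgroups of $G$ contracted to $1$ by conjugation with $\lambda(r)$, as $r\to0$ and $r\to\infty$ respectively. Both lie in $V$, since $V$ is open. Let $Z_\lambda$ be the centralizer of $\lambda$ in $G$. The big cell $U^-Z_\lambda U^+$ has complement of smaller dimension in $G$, so it generates $G$. As $Z_\lambda$ normalizes $U^\pm$, the nontrivial subgroup $\langle U^+,U^-\rangle$ of $V$ is normal in $G$. Hence $V=G$.
\end{proof}

The following decomposition is modelled on that of Conversano and Pillay \cite{CP} for definable groups.

\begin{prop}\label{structure}
Let $\CV$ be a connected locally definable group with no nontrivial normal torsion-free definable subgroup. Put $T=T(\CV)$ and $S=[T,T]$. There is a locally definable homomorphism $q$ from $\CV$ onto a finite, possibly empty, product $G$ of infinite, abstractly simple, definable groups, such that:
\begin{enumerate}
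\item $C=\ker q$ is piecewise compact and commutes with $T$.
\item $\CV=SC$, and $\Delta=S\cap C$ is central in $\CV$.
\item No proper subgroup of $S$ maps onto $G$.
\item $S=\langle Y\rangle=Y\Delta$ for some definable set $Y$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $C$ be any piecewise compact, compatible normal subgroup of maximal dimension. Every compatible normal subgroup of larger dimension then contains a nontrivial torsion-free definable subgroup.

We claim that $\CV/C$ has no compatible abelian normal subgroup $A/C$ of positive dimension. Otherwise, by Lemma \ref{commute}, any two torsion-free definable subgroups of $A$ commute, so their product is again one. One of maximal dimension then contains all the others. It is nontrivial and normal in $\CV$, a contradiction.

Enlarging $C$ without changing its dimension keeps it piecewise compact. Replace $C$ by the preimage of $Z(\CV/C)$. By Proposition \ref{linearize}, $\CV/C$ is now a product of connected linear groups. Their Lie algebras are semisimple. Indeed, for a nonzero abelian ideal, the center of the identity component of its centralizer would contradict the claim. Composing with the adjoint representations, we obtain
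$$q:\CV\to G=\prod_iG_i,\qquad G_i=\Aut(\fs_i)^0,$$
with each $\fs_i$ simple. The image of $q$ is open and its kernel has dimension $\dim C$. Rename this kernel $C$. Then (1) holds by Lemma \ref{commute}.

Each $q^{-1}(G_i)$ contains a nontrivial torsion-free definable subgroup $H_i$, and $H_i\not\sub C$. By Lemma \ref{simple}, $G_i$ is abstractly simple and lies in $q(\CV)$. So $q$ is onto. Let $T_1\le T$ be generated by the conjugates of the $H_i$. It is a countable union of definable sets. Its image is normal in $G$ and meets each $G_i$ nontrivially, so $q(T_1)=G$. Thus $\CV=TC$, and $T\cap C$ is central by (1). As $G$ is perfect, $q(S)=G$. This proves (2).

If $A\le T$ maps onto $G$, then $T=A(T\cap C)$, and so $S=[A,A]\sub A$. This proves (3). It also shows that $S=[T_1,T_1]$ is a countable union of definable sets. By saturation, some definable $Y\sub S$ maps onto $G$, and (4) follows.
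\end{proof}

\subsection{The existence of $\CU^{00}$}
Given a connected locally definable group $\CU$, let $N$ be a normal torsion-free definable subgroup of maximal dimension, and put $\bU=\CU/N$. Preimages in $\CU$ of definable or type-definable subsets of $\bU$ are again such, and $T(\CU)$ is the preimage of $T(\bU)$. Proposition \ref{structure} applies to $\bU$. \emph{From now on, $G,C,S,\Delta,Y$ refer to $\bU$.}

If $\CU$ has a generic set, then so has $C$. By Theorem \ref{main1}, we then have the projection $\pi_C$ of $C$ onto the Lie group $L(C)$, of dimension $\dim C$.

\begin{lemma}\label{formula}
Suppose that $\CU$ is connected and has a generic set, and that $\Delta$ lies in a definable subset of $\bU$. Then $\CU^{00}$ exists, and $L(\CU)\simeq L(C)/K$, where $K$ is the closure of $\pi_C(\Delta)$.
\end{lemma}

\begin{proof}
The group $K$ is compact and central. Since $S$ commutes with $C$,
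$$H=S\,\pi_C^{-1}(K)=Y\pi_C^{-1}(K)$$
is a type-definable normal subgroup of $\bU$. We have $H\cap C=\pi_C^{-1}(K)$, so $\bU/H\simeq L(C)/K$. Thus $H$ has bounded index, and $\CU^{00}$ exists.

The group $\CU^{00}$ contains $T(\CU)\supseteq N$, so $\CU^{00}/N$ contains $S$. Its intersection with $C$ contains $C^{00}$ and $\Delta$, and has compact image in $L(C)$. So it contains $\pi_C^{-1}(K)$. Hence $\CU^{00}/N=H$.
\end{proof}

\begin{theorem}\label{main2}
Let $\CU$ be any \Vdef group. The following are equivalent:

\noindent(i) $\CU$ contains a definable generic set, and $T(\CU)$ lies in a definable subset of $\CU$.

\noindent(ii) $\CU^{00}$ exists.

\noindent(iii) $\CU^{00}$ exists and $\CU/\CU^{00}$ is a real Lie group of dimension at most $\dim\CU$.

\noindent(iv) $\CU$ has a locally compact model.

If these hold, then $\dim(\CU/\CU^{00})=\dim\CU$ if and only if $\CU$ is piecewise compact.
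\end{theorem}

\begin{proof}
Clearly (iii) implies (ii). Condition (ii) implies (i), because $T(\CU)\sub\CU^{00}$, and it implies (iv) by Fact \ref{logic}. We derive (iii) from each of (i) and (iv). Under (iv), a definable set containing the preimage of a neighborhood of $1$ is generic. So in both cases, by Remark \ref{reduce}, we may assume that $\CU$ is connected and definably generated. By Lemma \ref{formula}, it is enough to show that $S$ lies in a definable set. Under (i) this is clear.

Let $f:\CU\to L$ be a locally compact model, which we may take to have dense image. Preimages of compact sets lie in definable sets, and $L$ is compactly generated. By the Kakutani--Kodaira theorem (\cite[8.7]{HR}), there is a compact normal subgroup $L_0$ with $L/L_0$ second countable. Enlarge $L_0$ so that it contains the compact normal subgroup $\overline{f(N)}$. We get a homomorphism $\bU\to L/L_0$, whose kernel $A$ lies in a definable set and has index at most $2^{\aleph_0}$. The simple factors of $G$ have larger cardinality than that, by saturation. So $A\cap S$ maps onto $G$. By Proposition \ref{structure}(3), $S\sub A$, as required.

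Finally, $\dim L(\CU)\le\dim C\le\dim\CU$. If equality holds throughout, then $N$ is trivial and $C=\CU$, so $\CU$ is piecewise compact. The converse is Theorem \ref{main1}.
\end{proof}

\begin{cor}\label{linear}
If $\CU$ has a generic set and is solvable or linear, then $\CU^{00}$ exists.
\end{cor}

\begin{proof}
We may assume that $\CU$ is connected. By Lemma \ref{formula}, it suffices to show that $\Delta$ is finite. If $\CU$ is solvable, then $G$ is trivial, and hence so is $S$.

Let $\CU\le\GL_n(R)$, and let $P$ be the identity component of the centralizer of $C^0$ in $\bU$. It contains $T(\bU)$, so it maps onto $\bU/C$. Its Lie algebra $\mathfrak p$ is therefore a central extension of a semisimple one, and $\fs=[\mathfrak p,\mathfrak p]$ is semisimple. By Levi's theorem, $\fs$ lifts isomorphically to a subalgebra of the Lie algebra of $\CU$. Semisimple linear Lie algebras are algebraic, so this lift is the Lie algebra of a definably connected semialgebraic group $\Sigma\le\GL_n(R)$.

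The group $\Sigma$ normalizes $N$, since it normalizes its Lie algebra. The definable group $E=\Sigma N/N$ is connected with Lie algebra $\fs$, so it has finite center. Let $S'$ be the identity component of $(\CU\cap\Sigma N)/N$. It is compatible in $\bU$ and has Lie algebra $\fs$. Hence it is open in $E$, and it is a normal subgroup of $P$ with abelian quotient. Thus $\Delta\sub S\sub S'$. As $\Delta$ centralizes the open subgroup $S'$ of $E$, it lies in $Z(E)$.
\end{proof}

\subsection{Central quotients}

\begin{theorem}\label{main3}
A connected locally definable group $\CU$ contains a definable generic set if and only if it has a compatible central subgroup $\Gamma\simeq\Z^k$ such that $Z(\CU)/\Gamma$ is definable and $(\CU/\Gamma)^{00}$ exists.

In particular, $\CU$ covers a definable group if and only if it contains a definable generic set and $\CU/Z(\CU)$ is definable.
\end{theorem}

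\begin{proof}
If a quotient of $\CU$ by a countable group has a generic set, then any definable set mapping onto it is generic in $\CU$. For the converse, assume that $\CU$ has a generic set, and write $Z=Z(\CU)$. By Proposition \ref{linearize} and Corollary \ref{linear}, $(\CU/Z)^{00}$ exists. It contains the image of $T(\CU)$. Hence $T(\CU)\sub DZ$ for some definable $D\ni1$.

The preimage $\widehat S$ of $S$ in $\CU$ lies in $T(\CU)$, and is generated by a symmetric definable set $D_1$. Let $Z_1\le Z$ be any definably generated subgroup which contains $Z\cap D^{-1}D_1D$ and a generic subset of $Z$. It is compatible. We claim that $\widehat S\sub DZ_1$, by induction on word length. Indeed, suppose that $xz\in\widehat S$, with $x\in D$ and $z\in Z_1$, and let $y\in D_1$. Write $yxz=x'z'$ with $x'\in D$ and $z'\in Z$. Then $z'z^{-1}=x'^{-1}yx\in Z_1$.

By Lemma \ref{lattice}, there is a compatible $\Gamma\simeq\Z^k$ with $Z_1/\Gamma$ definable. So $\widehat S\sub D'\Gamma$ for some definable $D'$. The image $\bar\Gamma$ of $\Gamma$ in $\bU$ is central, hence contained in $C$. It meets each definable set in a finite set, so $\pi_C(\bar\Gamma)$ is closed. The closure $K$ of $\pi_C(\Delta\bar\Gamma)$ is therefore of the form $K_0\,\pi_C(\bar\Gamma)$, with $K_0$ compact. The subgroup
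$$S\,\pi_C^{-1}(K)=Y\pi_C^{-1}(K_0)\,\bar\Gamma$$
has bounded index in $\bU$, and its preimage in $\CU$ is the product of a type-definable set and $\Gamma$. This gives a type-definable subgroup of bounded index in $\CU/\Gamma$. So $(\CU/\Gamma)^{00}$ exists.

It remains to see that we could have taken $Z_1=Z$. By Theorem \ref{main2}, $L=L(\CU/\Gamma)$ is a Lie group. It is connected, because the preimage of an open subgroup is \Vdef of bounded index. The image $A$ of the compatible subgroup $Z/\Gamma$ is closed and central in $L$. Its group of components is a quotient of the finitely generated group $\pi_1(L/A)$, so $A$ is compactly generated. By Fact \ref{logic}, $Z/\Gamma$ is definably generated, and hence so is $Z$.

For the last statement, if $\CU/Z$ and $Z/\Gamma$ are definable, then so is $\CU/\Gamma$. Conversely, the kernel of a covering is countable and normal, so it is central by connectedness. If the covered group is definable, then $\CU$ has a generic set and $\CU/Z$ is definable.
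\end{proof}

\begin{remark}
The extra conditions in Theorems \ref{main2} and \ref{main3} cannot be dropped.

(1) Let $\CM$ be a real closed field $R$, and let $\CU$ be the o-minimal universal cover of $\SL_2(R)$ (compare \cite{CP,KP}). It covers a definable group, so it has a generic set. If $\CU^{00}$ existed, it would map onto $\SL_2(R)$, and so contain $[\CU,\CU]$. The latter is locally definable of countable index, hence equal to $\CU$. But $\CU$ is not definable. So $\CU^{00}$ does not exist.

(2) A connected group with a generic set which covers no definable group is given in \cite{BEM}.
\end{remark}

We close with a question about quotients by subgroups which need not be normal. Let $\CU$ be piecewise compact, and let $\Gamma$ be a zero-dimensional compatible subgroup with $\CU=X\Gamma$ for some definable $X$. By Theorem \ref{main1}, $\CU^{00}$ exists and is torsion-free. Hence $\pi$ maps $\Gamma$ isomorphically onto a uniform lattice of $L(\CU)$.\medskip

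\noindent\textbf{Question.} \emph{Which uniform lattices of $L(\CU)$ arise in this way?}

\end{document}
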